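# Entanglement-Assisted Bosonic MAC: Strong Converse and Covert Capacity Region

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the covert capacity region of the $K$-sender entanglement-assisted (EA) bosonic multiple access channel (MAC) at the scale $\sqrt n\log n$, together with the entanglement that each sender must consume. The characterization holds for every average error probability $\varepsilon$ and trace-distance budget $\delta$ with $\varepsilon+2\delta\le1$. The region is strictly larger than the one achieved by Shen and Bloch, is not convex, and is attained by binary phase-shift keying (BPSK) without a secret key. For every $\delta<1$, a linear trade-off between the senders is optimal in the limit $\varepsilon\to0$. The converse covers arbitrary encoders, keys and sender–receiver entangled states with polynomially bounded transmitted energy. It rests on a strong converse for each individual rate of the low-photon EA bosonic MAC.

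## 1. Introduction

In the $K$-sender bosonic MAC, the input modes are combined into $\hat a=\sum_k\sqrt{\tau_k}\,\hat a_k$, where $\tau_k>0$ and $\sum_k\tau_k=1$. A beamsplitter of transmissivity $\kappa\in(0,1)$ then couples $\hat a$ to a thermal mode $\hat e$ with mean photon number $N_B>0$. The receiver (Bob) and the warden (Willie) obtain
$$
\hat b=\sqrt\kappa\,\hat a+\sqrt{1-\kappa}\,\hat e,\qquad \hat w=-\sqrt{1-\kappa}\,\hat a+\sqrt\kappa\,\hat e .
$$
Each sender shares entanglement with Bob, and the senders share nothing with each other. Our results are expressed through $N_T=(1-\kappa)N_B$, $N_W=\kappa N_B$, and
$$
\eta=\frac{\kappa}{1+N_T},\quad \eta_k=\eta\tau_k,\quad c=\frac{\sqrt{N_W(1+N_W)}}{1-\kappa},\quad C_0=\frac{\eta c}{2},\quad u^*(\delta)=2Q^{-1}\!\Big(\frac{1-\delta}{2}\Big),
$$
where $Q$ is the standard Gaussian tail function.

The EA capacity region of a quantum MAC is known in regularized form [2], [3]. For the bosonic MAC, two-mode squeezed vacuum (TMSV) states maximize the sum rate [4]. The individual-rate bounds of [3] let Bob undo the mixing of the senders, and at low brightness they exceed the TMSV rates by a factor $1/\tau_k$. For one sender, the trade-off between rate and entanglement is studied in [6], [7]. We have not been able to consult the recent preprint [8] on that trade-off, and we claim no priority for its single-sender, vanishing-error case.

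Covert communication over the bosonic channel obeys a square-root law [9], which entanglement improves to $\sqrt n\log n$ [10]. For one sender, the optimal EA constant is given in [10] under a relative-entropy constraint. The trace-distance constraint is studied in [11], and with entanglement in [12]. The covert capacity region of classical MACs is characterized in [13].

The closest work is that of Shen and Bloch [1]. For $K=2$, any $\varepsilon>0$ and any $\gamma<1/2$, they achieve throughputs $r_k$ and entanglement consumptions $E_k$, in units of $\sqrt n\log n$ nats, with
$$
r_1+r_2=2\gamma\,C_0\,u^*(\delta),\qquad E_k=r_k/\eta_k. \tag{1}
$$
Their code uses a keyed sparse layer, $2^n$-PSK and joint decoding. They give no converse.

We contribute i) the exact rate–entanglement region of the low-photon MAC, and ii) the exact covert region.

The first result (Theorem 1) shows that sender $k$ is limited only by its own photons and its own entanglement, whatever low-photon states the other senders use. Beyond this limit the error probability tends to one. This removes the factor $1/\tau_k$ above and proves that the rectangle achieved in [1] is optimal.

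The second result (Theorem 2) enlarges (1) in every direction for every $\varepsilon>0$, with a matching converse when $\varepsilon+2\delta\le1$. The largest sum throughput is $C_0u^*(\delta/(1-\varepsilon))$. The gain comes from senders that occasionally stay silent, an idea known for a single classical sender [14, App. A], [15]. Independent senders cannot coordinate their silences, which makes the region non-convex. As $\varepsilon\to0$ the gain vanishes, and the converse shows that no code can then go beyond (1) with $\gamma=1/2$.

The converse faces two difficulties. First, one sender may act as a helper for another, and non-classical states in the second port of a beamsplitter can change its capacities [16]. We show that a low-photon helper is useless to first order. The argument uses Talagrand's inequality [17], which Polyanskiy and Wu [18] applied to classical interference channels. Second, Willie observes only the combined mode, so strong signals may cancel. We show that such cancellation is confined to $O(n^{1/4})$ modes.

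Section 2 collects standard tools, and Section 3 treats the low-photon MAC. Section 4 states the covert result, which is proved in Section 5.

## 2. Notation and Preliminaries

Logarithms are natural and $\mathbb D$ denotes relative entropy. Let $\mathcal F$ be the Fock space of $n$ modes. A state *has at most $h$ photons* if it is supported on the corresponding subspace of $\mathcal F$. That subspace has dimension $\binom{n+h}{h}$, and
$$
\log\tbinom{n+h}{h}=h\log(n/h)+O(h)\qquad(1\le h\le n). \tag{2}
$$

Let $\mu$ be the law of $n$ independent $\mathcal{CN}(0,1)$ variables. For a coherent state $|z\rangle$, $z\in\mathbb C^n$, put $|z)=e^{|z|^2/2}|z\rangle$. Heterodyne detection is the POVM $|z)(z|\,d\mu(z)$. For any Hilbert space $\mathcal K$, the map $\psi\mapsto\psi(z)=(z|\psi$ is an isometry from $\mathcal K\otimes\mathcal F$ into $L^2(\mu;\mathcal K)$. It sends $F(\hat a^\dagger)|0\rangle$ to $F(\bar z)$ for every polynomial $F$. For a linear map $T$ between one-photon spaces, $\Gamma(T)$ acts as $T^{\otimes j}$ on $j$ photons.

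**Lemma 1.**

(a) If $\phi_k$ has at most $h_k$ photons and norm at most one, then $\int\prod_{k=1}^K\|\phi_k(z)\|^2d\mu\le K^{h_1+\dots+h_K}$. In particular, the heterodyne density $p$ of a state with at most $h$ photons satisfies $\int p^2d\mu\le4^h$.

(b) The channel from $\hat a$ to $\hat b$ is a pure loss of transmissivity $\eta$ followed by a quantum-limited amplifier of gain $1+N_T$ [21]. Let $Z$ be Bob's heterodyne outcome divided by $\sqrt{1+N_T}$. Jointly with any reference system, $Z$ is distributed as
$$
Z=\sum_k\sqrt{\eta_k}\,Z_k+\sqrt{1-\eta}\,G, \tag{3}
$$
where $Z_k$ is the heterodyne outcome of sender $k$'s input and $G\sim\mu$ is independent.

(c) (Talagrand [17].) Every law $P$ on $\mathbb C^n$ admits a coupling of $X\sim P$ and $G\sim\mu$ with $\mathbf E|X-G|^2\le\mathbb D(P\|\mu)$.

(d) (Hayashi–Nagaoka [22].) For operators $0\le T_m\le I$, there is a POVM $\{\Lambda_m\}$ with $I-\Lambda_m\le2(I-T_m)+4\sum_{m'\ne m}T_{m'}$.

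*Proof.* For (a), the function $\bigotimes_k\phi_k(z)$ represents $\Gamma(T)\bigotimes_k\phi_k$, where $T(v_1,\dots,v_K)=\sum_kv_k$ has norm $\sqrt K$. The second claim is the case of two copies of a purification.

For (3), heterodyning the output of the amplifier is the same as heterodyning its input and rescaling. A passive network maps coherent states to coherent states, so heterodyne detection can be moved to its inputs. ∎

## 3. BPSK over the low-photon bosonic MAC

Throughout this section, $N=N_n$ satisfies $N\to\infty$ and $N=o(n)$, and
$$
a_n=N\log(n/N).
$$
Note that $N=o(a_n)$. All statements also hold along subsequences of block lengths.

**Definition 1 (EA-MAC code).** Sender $k$ has a uniform message in $\{1,\dots,M_k\}$ and shares with Bob a classical key of any size. They also share a bipartite state, possibly key-dependent, whose part $I_k$ at Bob has dimension $D_k\le\infty$. Messages, keys and states are independent across senders. Sender $k$ maps its part to $n$ modes $A_k^n$ by a channel that depends on its message and key. Bob decodes from $B^nI_1\cdots I_K$ and the keys.

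The code is *$\varepsilon$-reliable* if the average probability that some message is decoded wrongly is at most $\varepsilon$. A sequence of codes *attains* $(r,E)\in[0,\infty)^K\times[0,\infty]^K$ *at scale* $a_n$ if, for all $k$,
$$
\liminf_n\frac{\log M_k}{a_n}\ge r_k,\qquad\limsup_n\frac{\log D_k}{a_n}\le E_k .
$$

We begin with achievability. The receiver uses the correlation-to-displacement conversion of Shi, Zhang and Zhuang [5], who showed that it is first-order optimal with BPSK for one sender.

**Lemma 2 (BPSK codes).** Let sender $k$ share with Bob $n$ TMSV pairs of mean photon number $s_k=b_kN/n$. If $\limsup\log M_k/a_n<\eta_kb_k$ for all $k$, there are keyless BPSK codes with vanishing error probability. Bob heterodynes $B^n$ and then measures each sender's idlers separately.

For any $\xi>0$, each shared state may be truncated to $(1+\xi)b_kN$ signal photons. This changes it by $o(1)$ in trace distance and gives $\log D_k\le((1+\xi)b_k+o(1))a_n$.

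*Proof.* Fix $k$ and draw codewords $\theta(m)\in\{\pm1\}^n$ independently and uniformly. In (3), the entries of $Z_k$ are i.i.d. $\mathcal{CN}(0,1+s_k)$, and $(Z,Z_k)$ is independent of all codewords. Given $Z_k$, idler $i$ is in the coherent state of amplitude $\sqrt{s'}\,\theta_i(m)\bar Z_{k,i}$, where $s'=s_k/(1+s_k)$.

Choose $\xi'>0$ small and put $h=\lfloor(1-\xi')\eta_kb_kN\rfloor$. Let $T_{m'}$ project onto at least $h$ photons in the idler mode $|Z|^{-1}\sum_i\theta_i(m')Z_i\,\hat a_{I_k,i}$. Given $(Z,Z_k)$ and the codebook, the count in this mode is Poisson with mean
$$
\lambda_{m'}=\frac{s'}{|Z|^2}\Big|\sum_i\theta_i(m')\theta_i(m)Z_i\bar Z_{k,i}\Big|^2 .
$$
By the law of large numbers, $\lambda_m/N\to\eta_kb_k$ in probability. Hence $T_m$ accepts with probability $1-o(1)$.

Similarly, $v=s'\sum_i|Z_iZ_{k,i}|^2/|Z|^2$ is at most $2s_k$ with probability $1-o(1)$. On this event, for $m'\ne m$, the acceptance probability averaged over $\theta(m')$ is at most
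$$
\frac{\mathbf E\lambda_{m'}^h}{h!}\le\frac{(2h-1)!!\,v^h}{h!}\le(4s_k)^h=e^{-((1-\xi')\eta_kb_k+o(1))a_n}.
$$
By Lemma 1(d), the error averaged over codebooks is at most $o(1)+4M_k(4s_k)^h$, which vanishes. A union bound over $k$ gives the codes. The truncation claim follows from Chebyshev's inequality and (2). ∎

We state the converse in a form that Section 5 can reuse. By symmetry, it suffices to consider sender 1.

**Proposition 1 (Individual strong converse).** Let the $M$ messages of sender 1 be encoded in subnormalized states $\omega^m_{RA_1^n}$ with at most $bN$ photons in $A_1^n$, where $b>0$. Suppose that $\omega^m_R\le\varsigma$ for all $m$, with $\operatorname{Tr}\varsigma\le e^{o(a_n)}$, and put $E=\limsup\log\dim R/a_n$. Let the other senders independently use arbitrary states on $I_kA_k^n$ with $O(N)$ photons in $A_k^n$. If
$$
\liminf_n\frac{\log M}{a_n}>\eta_1\min\{b,E\},
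$$
then every POVM on $B^nRI_2\cdots I_K$ identifies $m$ with vanishing average probability.

The proof passes through list decoders. An *$\ell$-list decoder* is a measurable family of operators $0\le\Xi_m(z)\le I_R$ with $\sum_m\Xi_m(z)\le\ell I_R$. Its *acceptance probability* is the average probability that $\Xi_m$ accepts when $m$ is sent.

**Lemma 3 (Removing the other idlers).** In the setting of Proposition 1, suppose that a POVM succeeds with probability $P$. Then some $e^{O(N)}$-list decoder, using only $Z$ and $R$, has acceptance probability at least $P-o(1)$.

*Proof.* Let $\bar N=O(N)$ be an integer bound on the total number of input photons. Put $\beta=\sqrt{N_T}$ and $x=N_T/(1+N_T)$, and let $\sigma=\int|\beta z\rangle\langle\beta z|\,d\mu$. This is the thermal state proportional to $x^{\hat N}$, where $\hat N$ is the total photon number. Identify the amplifier's output and environment with the Hilbert–Schmidt operators on $\mathcal F$. Its Stinespring isometry is then
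$$
F(\hat a^\dagger)|0\rangle\mapsto F\big(\hat a^\dagger/\sqrt{1+N_T}\big)\,\sigma^{1/2}. \tag{4}
$$

*Step 1: extending (4) to $L^2(\mu;\mathcal K)$.* For $f\in L^2(\mu;\mathcal K)$, put $X_f=\int f(z)\otimes|\beta z\rangle\langle\beta z|\,d\mu$. Then $X_f=W_fW_1^\dagger$, where $W_fg=\int f(z)\otimes|\beta z\rangle\,g(z)\,d\mu$ for $g\in L^2(\mu)$. Since $W_1W_1^\dagger=\sigma$, the operator $W_1^\dagger\sigma^{-1/2}$ extends to an isometry. Therefore
$$
(X_f\sigma^{-1/2})(X_f\sigma^{-1/2})^\dagger\le\int f(z)f(z)^\dagger\otimes|\beta z\rangle\langle\beta z|\,d\mu. \tag{5}
$$
In particular, $\|X_f\sigma^{-1/2}\|_2\le\|f\|$. Apply this to the complex conjugate of each coordinate of $f$ and take adjoints. It follows that $\mathsf Vf=\sigma^{-1/2}X_f$ is a contraction into the Hilbert–Schmidt operators.

For $f(z)=F(\bar z)$ we have $X_f=\sigma F(\hat a^\dagger/\beta)$, so $\mathsf Vf=F(\sqrt x\,\hat a^\dagger/\beta)\sigma^{1/2}$. Thus $\mathsf V$ extends (4).

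*Step 2: comparison with heterodyne detection.* Let $f_j(z)=\int_0^{2\pi}e^{ij\vartheta}f(e^{i\vartheta}z)\frac{d\vartheta}{2\pi}$, and let $\mathsf Pf=\sum_{j=0}^{\bar N}f_j$, which is an orthogonal projection. The operator $X_{f_j}$ raises the photon number by exactly $j$. Hence
$$
\mathsf{VP}f=X_{f'}\sigma^{-1/2},\qquad f'=\sum_{j=0}^{\bar N}x^{-j/2}f_j .
$$
Let $\{\Lambda_m\}$ be Bob's POVM. By (5) and the Cauchy–Schwarz inequality in $\vartheta$,
$$
\|\Lambda_m^{1/2}\mathsf{VP}f\|_2^2\le c_1\int\langle f(z)|\bar\Lambda_m(z)|f(z)\rangle\,d\mu,\qquad c_1=(\bar N+1)x^{-\bar N}. \tag{6}
$$
Here $\bar\Lambda_m(z)=\int_0^{2\pi}\langle\beta e^{i\vartheta}z|\Lambda_m|\beta e^{i\vartheta}z\rangle\frac{d\vartheta}{2\pi}$ is a POVM on $RI_2\cdots I_K$.

*Step 3: factorization over senders.* Purify the inputs and let $\psi_m$ be the global vector just before the amplifier. The passive stage substitutes
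$$
\hat a_{k,i}^\dagger\mapsto\sqrt{\eta_k}\,\hat b_i'^\dagger+\sqrt{1-\eta_k}\,\hat v_{k,i}^\dagger,
$$
where $\hat b'_i$ enters the amplifier. The lost modes $\hat v_{k,i}$ are normalized, but need not be orthogonal for different $k$. Consequently
$$
\psi_m(z)=\Gamma(T)\big(\phi_m(z)\otimes\chi(z)\big).
$$
Here $\phi_m(z)$ represents sender 1 after a separate loss $\eta_1$, and $\chi(z)$ is the tensor product of the corresponding functions of the other senders. The map $T$ acts only on the lost modes, and $\|T\|\le\sqrt K$.

Define a POVM on $R$ by $\Lambda'_m(z)=\langle\chi(z)|\bar\Lambda_m(z)|\chi(z)\rangle/\|\chi(z)\|^2$. Let $\Xi_m(z)$ be its spectral projector $1\{\Lambda'_m(z)\ge1/\ell\}$. This is an $\ell$-list decoder. For $f(z)=(I-\Xi_m(z))\psi_m(z)$, Lemma 1(a) gives
$$
\int\langle f|\bar\Lambda_m|f\rangle\,d\mu\le\frac{K^{\bar N}}{\ell}\int\|\phi_m(z)\|^2\|\chi(z)\|^2d\mu\le\frac{K^{2\bar N}}{\ell}.
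$$
Take $\ell=Nc_1K^{2\bar N}=e^{O(N)}$. Since $\psi_m=\mathsf P\,\Xi_m\psi_m+\mathsf Pf$, inequality (6) yields
$$
\|\Lambda_m^{1/2}\mathsf V\psi_m\|_2\le\|\Xi_m\psi_m\|+N^{-1/2}.
$$
Squaring and averaging over $m$ completes the proof. ∎

**Lemma 4 (Removing the other signals).** Fix $\eta'\in(\eta_1,\tau_1)$, and let $Z'=\sqrt{\eta'}Z_1+\sqrt{1-\eta'}\,G''$ with $G''\sim\mu$ independent. Any $\ell$-list decoder using $(Z,R)$ can be replaced by an $\ell e^{o(a_n)}$-list decoder using $(Z',R)$, with a loss of $o(1)$ in acceptance probability.

*Proof.* For $k\ge2$, Jensen's inequality and Lemma 1(a) give $\mathbb D(P_{Z_k}\|\mu)=O(N)$. By Lemma 1(c), we may couple each $Z_k$, independently, with some $G_k\sim\mu$ so that $Y=\sum_{k\ge2}\sqrt{\eta_k}(Z_k-G_k)$ satisfies $\mathbf E|Y|^2=O(N)$.

Put $\xi=1-\eta_1/\eta'$, so that $0<\xi<1-\eta$. Splitting an independent part $\sqrt\xi\,G'$ off the noise in (3) gives
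$$
Z=\sqrt{1-\xi}\,Z'+Y',\qquad Y'=Y+\sqrt\xi\,G',
$$
where $Z'$ has the stated form. Given all variables other than $G'$, the vector $Y'$ has law $\mathcal{CN}(Y,\xi I)$. Its log-likelihood ratio against $\mathcal{CN}(0,\xi I)$ is $|Y|^2/\xi+2\operatorname{Re}\langle Y,G'\rangle/\sqrt\xi$, whose mean absolute value is $O(N)$. Hence the event $\mathcal E$ that it is at most $\lambda=\sqrt{Na_n}$ has probability $1-o(1)$.

Define
$$
\bar\Xi_m(z')=\int\Xi_m\big(\sqrt{1-\xi}\,z'+\sqrt\xi\,g\big)\,d\mu(g),\qquad\Xi'_m(z')=1\{\bar\Xi_m(z')\ge e^{-2\lambda}\}.
$$
Then $\Xi'$ is an $\ell e^{2\lambda}$-list decoder. Let $P$ and $P'$ be the acceptance probabilities of $\Xi$ and $\Xi'$.

On $\mathcal E$, split a purification of the state of $R$ with the projectors $\Xi'_m$ and $I-\Xi'_m$. By a change of measure in $Y'$, the second part is accepted by $\Xi_m$ with probability at most $e^\lambda e^{-2\lambda}$. The triangle inequality gives
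$$
\sqrt P\le\sqrt{P'}+e^{-\lambda/2}+\sqrt{\mathbf P(\mathcal E^c)}.\qquad∎
$$

The remaining step is a sampling bound in the spirit of König and Renner [19]. Its proof is a discrete analogue of Gross's derivation of hypercontractivity [20].

**Lemma 5 (One sender).** Let $\eta'\in(0,1)$ be rational, and suppose that $\log M\ge ra_n$ with $r>\eta'\min\{b,E\}$. Then every $e^{o(a_n)}$-list decoder using $(Z',R)$ has vanishing acceptance probability.

*Proof.* Fix a small $\xi>0$ and an integer $L$ such that $J=\eta'L$ is an integer. Split $A_1^n$ into $L$ blocks with a balanced beamsplitter and heterodyne them, obtaining $z^1,\dots,z^L$. We may take $Z'=J^{-1/2}\sum_{l\le J}z^l$.

Each photon chooses its block uniformly. Projecting every block onto at most $h=\lceil(1+\xi)bN/L\rceil$ photons therefore changes the state by $o(1)$, uniformly in $m$. The projected state is symmetric in the blocks. By (2), each block has a dimension $d$ with $L\log d=((1+\xi)b+o(1))a_n$.

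Let $e_h(y)=\sum_{i\le h}y^i/i!$. On a truncated block, heterodyne detection is the POVM $d\,|\hat z\rangle\langle\hat z|\,\nu(dz)$, where $|\hat z\rangle$ is a unit vector and $\nu(dz)=e_h(|z|^2)\mu(dz)/d$ is a probability measure. For a fixed message, let $F_j(z^1,\dots,z^j)$ be the operator-valued density on $R$ of the first $j$ outcomes with respect to $\nu^{\otimes j}$. Write $\mathbf E_j$ for the $\nu$-average over $z^j$, and $\mathbf E$ for the average over all outcomes. Then
$$
\mathbf E_jF_j=F_{j-1},\qquad F_j\le dF_{j-1},\qquad F_0\le\varsigma. \tag{7}
$$

*The photon bound.* By (7), an $\ell$-list decoder accepts with probability at most $d^J\ell\operatorname{Tr}\varsigma/M$. This vanishes if $r>\eta'b$ and $\xi$ is small.

*The entanglement bound.* Now assume $r>\eta'E+3\xi$. We first make $\varsigma$ nearly flat. Group the eigenvalues of $\varsigma/\operatorname{Tr}\varsigma$ into the intervals $(e^{-(i+1)\xi a_n},e^{-i\xi a_n}]$ for $0\le i\le\lceil E/\xi\rceil$. The remaining eigenvalues form one more group, and they are at most $1/\dim R$ for large $n$.

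The number of groups is constant, so by the pinching inequality it suffices to treat each group separately. We may thus assume
$$
\varsigma\le e^\zeta I/D,\qquad\zeta=2\xi a_n,\qquad D=\dim R\le e^{(E+\xi)a_n}.
$$

Fix $w>0$ and put
$$
\theta=w/a_n,\quad q=1+\theta,\quad f_j=DF_j,\quad\langle X\rangle=D^{-1}\mathbf E\operatorname{Tr}X,\quad S_j=\langle f_j^q\rangle .
$$
We have $\langle f_j\rangle\le1$, and $S_j\ge S_{j-1}$ by convexity. By (7), $f_j^\theta\le C_w$ for large $n$, where $C_w\ge1$ does not depend on $L$. We claim that
$$
\log S_J\le w(\eta'E+3\xi)+C'_w/L+o(1), \tag{8}
$$
uniformly in $m$, with $C'_w$ independent of $L$. To prove this we may assume $S_J\ge1$.

*Step 1: the endpoint $j=L$.* Let $p=\operatorname{Tr}F_L$, so that $p\le d^L$. Since $f_L\le Dp\,I$, we have $S_L\le D^\theta\,\mathbf E\,p^{1+\theta}$.

The density of the outcomes with respect to $\mu^{\otimes L}$ is $\tilde p=p\prod_l(e_h(|z^l|^2)/d)$, and $\int\tilde p^2d\mu^{\otimes L}\le4^{bN}$ by Lemma 1(a). Also $\mu\{|z|^2<n/2\}\le e^{-n/8}$. By the Markov and Cauchy–Schwarz inequalities, the outcomes satisfy $\tilde p\le N4^{bN}$ and $\min_l|z^l|^2\ge n/2$, except with probability $o(1)$.

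On this event, $d/e_h(|z^l|^2)\le(n+h)^h/(n/2)^h\le4^h$. Hence $p\le e^{O(N)}$ and $p^\theta\le1+o(1)$ there. Elsewhere $p^\theta$ is bounded, so
$$
\log S_L\le\theta\log D+o(1). \tag{9}
$$

*Step 2: subadditivity.* For $j>J$, put $g=f_j^q$ and $Y_j=\langle g(\log f_j-\log f_{j-1})\rangle$. Write $\mathbb D(X\|X')=\langle X(\log X-\log X')\rangle$. The chain rule, data processing and symmetry give
$$
\mathbb D(g\|\mathbf Eg)=\sum_{l\le j}\mathbb D(\mathbf E_{>l}\,g\,\|\,\mathbf E_{\ge l}\,g)\le j\,\mathbb D(g\|\mathbf E_jg),
$$
which is the subadditivity of matrix entropy [23]. Moreover,
$$
qY_j=\mathbb D(g\|\mathbf E_jg)+\mathbb D(\mathbf E_jg\|f_{j-1}^q)\ge\mathbb D(g\|\mathbf E_jg),
$$
because Klein's inequality bounds the last divergence below by $S_j-S_{j-1}\ge0$.

Jensen's inequality gives $\langle g\log g\rangle\ge\frac q\theta S_j\log S_j$, and we also have $\mathbf Eg\le C_we^\zeta I$. Combining these bounds,
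$$
\frac{\theta Y_j}{S_j}\ge\frac{y_j}{j},\qquad y_j=\log S_j-\theta(\zeta+\log C_w). \tag{10}
$$

*Step 3: one increment.* Write the spectral decompositions $f_j=\sum\alpha P_\alpha$ and $f_{j-1}=\sum\alpha'P'_{\alpha'}$. As in [24], let $\lambda$ be the measure that gives weight $D^{-1}\alpha\operatorname{Tr}(P_\alpha P'_{\alpha'})$ to $(\alpha,\alpha')$, integrated against $\nu^{\otimes j}$. Put $X=\log(\alpha/\alpha')$. Since $S_{j-1}=\langle f_jf_{j-1}^\theta\rangle$,
$$
S_j-S_{j-1}=\int\alpha^\theta(1-e^{-\theta X})\,d\lambda,\qquad Y_j=\int\alpha^\theta X\,d\lambda .
$$
By (7), $\int e^Xd\lambda=\langle f_j^2f_{j-1}^{-1}\rangle\le d$ and $\int e^{-X}d\lambda\le1$. Hence $\lambda\{|X|>\log d+s\}\le2e^{-s}$ for $s\ge0$.

Now use $1-e^{-y}\ge y-y^2e^{|y|}$, together with $\alpha^\theta\le C_w$, $\theta\log d=O(w/L)$ and $\theta\to0$. For large $n$,
$$
S_j-S_{j-1}\ge\theta Y_j-C'_w/L^2 .
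$$
With (10) and $S_j\ge1$, this gives
$$
y_j-y_{j-1}\ge\frac{S_j-S_{j-1}}{S_j}\ge\frac{y_j}{j}-\frac{C'_w}{L^2}.
$$
Thus $y_{j-1}\le\frac{j-1}{j}y_j+C'_w/L^2$. Iterating from $j=L$ down to $J+1$ gives $y_J\le\eta'y_L+C'_w/L$. Together with (9), this proves (8).

*Step 4: conclusion.* Hölder's inequality gives $\langle\Xi_mf_J\rangle\le(S_J\langle\Xi_m\rangle^\theta)^{1/q}$. The average of $\langle\Xi_m\rangle$ over $m$ is at most $\ell/M$. By concavity and (8), the upper limit of the acceptance probability is at most
$$
\exp\{-w(r-\eta'E-3\xi)+C'_w/L\}.
$$
Let $L\to\infty$ and then $w\to\infty$. ∎

*Proof of Proposition 1.* Choose a rational $\eta'\in(\eta_1,\tau_1)$ close enough to $\eta_1$, and apply Lemmas 3, 4 and 5 in turn. ∎

**Theorem 1 (Low-photon EA-MAC region).** Suppose that sender $k$ may only transmit states with at most $b_kN$ photons, where $b_k>0$. For every $\varepsilon\in(0,1)$, $\varepsilon$-reliable codes attain $(r,E)$ at scale $a_n$ if and only if
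$$
r_k\le\eta_k\min\{b_k,E_k\}\qquad\text{for all }k .
$$
Outside this region, the error probability tends to one.

*Proof.* For achievability, apply Lemma 2 with $(1-\xi)\min\{b_k,E_k\}$ in place of $b_k$, and let $\xi\to0$ slowly with $n$. A sender with $r_k=0$ sends vacuum.

For the converse, condition on the key of sender $k$ and include the other keys in the other idlers. Apply Proposition 1 with $R=I_k$ and $\varsigma$ the state of $I_k$. The proposition holds for every sequence of instances, so the convergence is uniform over key values. ∎

**Remark 1 (Mean photon constraints).** Suppose that only the mean photon number of sender $k$ is at most $b_kN$. With probability at least $(\xi/(1+\xi))^K$, every sender $k$ then has at most $(1+\xi)b_kN$ photons. Proposition 1 applies to this component of the input, and inequality (19) below keeps the error away from zero outside the region. Thus Theorem 1 also gives the vanishing-error region under mean constraints.

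## 4. Covert Communication over the bosonic MAC

**Definition 2 (Covert capacity region).** A code is *$\delta$-covert* if Willie's average state satisfies $\frac12\|\hat\sigma_{W^n}-\rho_{N_W}^{\otimes n}\|_1\le\delta$, where $\rho_{N_W}$ is the thermal state of mean $N_W$. The region $\mathcal C(\varepsilon,\delta)$ consists of the pairs $(r,E)$ attained at scale $\sqrt n\log n$ by codes that are $\varepsilon$-reliable and $\delta$-covert for all large $n$. The mean number of photons transmitted by each sender must be bounded by some polynomial in $n$.

Any finite power constraint implies the last condition. Keys are free. For TMSV resources, the truncation in Lemma 2 shows that $\log D_k$ agrees to first order with the entanglement entropy counted in [1].

For $u\in[0,\infty)^K$ and $p\in(0,1]^K$, let $X_k\sim\text{Bernoulli}(p_k)$ be independent, and define
$$
\varphi_t(v)=Q(t-v)-Q(t),\qquad\Delta_t(u,p)=\mathbf E\,\varphi_t\Big(\sum_ku_kX_k\Big),\qquad\Delta(u,p)=\sup_{t\ge0}\Delta_t(u,p).
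$$
The function $\varphi_t$ is non-negative and increasing on $[0,\infty]$. Negative $t$ can be omitted from the supremum because $\varphi_t\le\varphi_0$ for $t\le0$. Also $\sup_t\varphi_t(v)=\varphi_{v/2}(v)$, which equals $\delta$ at $v=u^*(\delta)$.

**Theorem 2.** Let $\varepsilon,\delta>0$ with $\varepsilon+\delta<1$, and define
$$
\mathcal R(\varepsilon,\delta)=\Big\{(r,E):\ r_k\le\eta_kE_k\ \text{ for all }k,\quad\min_{p:\ \prod_kp_k=1-\varepsilon}\Delta(r/C_0,p)\le\delta\Big\}.
$$

(a) $\mathcal R(\varepsilon,\delta)\subseteq\mathcal C(\varepsilon,\delta)$, and keyless BPSK codes suffice.

(b) If $\varepsilon+2\delta\le1$, then $\mathcal C(\varepsilon,\delta)=\mathcal R(\varepsilon,\delta)$.

(c) In all cases, every $(r,E)\in\mathcal C(\varepsilon,\delta)$ satisfies $r_k\le\eta_kE_k$ for all $k$, and
$$
\sum_kr_k\le C_0\,u^*\Big(\frac{\delta}{1-\varepsilon}\Big). \tag{11}
$$

**Corollary 1.** Let $\varepsilon,\delta>0$ with $\varepsilon+\delta<1$.

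- *Sum throughput.* The bound (11) is attained. For $K=1$, part (c) describes the whole region.
- *Vanishing error.* The intersection of the regions $\mathcal C(\varepsilon,\delta)$ over $\varepsilon>0$ is
$$
\Big\{(r,E):\ r_k\le\eta_kE_k\ \text{ for all }k,\quad\sum_kr_k\le C_0u^*(\delta)\Big\}. \tag{12}
$$
- *Strict gain.* Every point of (12) with $r\ne0$ can be multiplied by a factor greater than one and remain in $\mathcal C(\varepsilon,\delta)$.
- *Non-convexity.* If $K\ge2$ and $\varepsilon+2\delta\le1$, then $\mathcal C(\varepsilon,\delta)$ is not convex.

*Proof.* Put $v=u^*(\delta/(1-\varepsilon))$. A single sender with $u_k=v$ and $p_k=1-\varepsilon$ attains (11).

If $\sum_ku_k\le u^*(\delta)$ and $p_k=(1-\varepsilon)^{1/K}$, then $\Delta(u,p)\le(1-\prod_k(1-p_k))\,\delta<\delta$. Continuity in $u$ gives the strict gain. Letting $\varepsilon\to0$ in (11) gives (12).

Finally, let $u$ have positive entries with sum $v$, so that it is a convex combination of the single-sender points. Every admissible $p$ has some $p_l<1$. At $t=v/2$, the pattern with all $X_k=1$ contributes exactly $\delta$ to $\Delta_t(u,p)$. The pattern with only $X_l=0$ contributes a positive amount. Hence $\Delta(u,p)>\delta$. ∎

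**Remark 2 (Size of the gain).** The function $u^*$ is convex with $u^*(0)=0$. The optimal sum throughput therefore exceeds the supremum of (1) by a factor of at least $1/(1-\varepsilon)$. For small $u$, we have $\Delta(u,p)=\sum_kp_ku_k/\sqrt{2\pi}+O(|u|^2)$. So for equal throughputs the factor tends to $(1-\varepsilon)^{-1/K}$ as $\delta\to0$.

**Remark 3 (Entanglement and keys).** Sender $k$ needs $(1+N_T)/(\kappa\tau_k)$ nats of entanglement per covert nat. Neither a key nor the entanglement of another sender lowers this cost. In particular, the sparse layer of [1], [12] is not needed to save entanglement to first order, although it does use fewer TMSV pairs.

**Remark 4 (The remaining range).** For $K\ge2$ and $(1-\varepsilon)/2<\delta<1-\varepsilon$, Theorem 2 gives the exact sum throughput and the entanglement cost. It does not determine the whole boundary.

The proof in Section 5 has three parts.

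**1. Code construction.** Sender $k$ uses the code of Lemma 2 with probability $p_k$ and is silent otherwise.

**2. Covertness.** Outside a small set of modes, Willie's photon count constrains the weighted sum of the senders' individual photon numbers.

**3. Reliability.** By Proposition 1, decoding fails when one sender has too few photons, unless some sender has so many that Willie detects it.

## 5. Proof of Theorem 2

We apply Section 3 with $N=\sqrt n$, so that $a_n=\frac12\sqrt n\log n$. Throughout, $u=r/C_0$.

### 5.1 Code Construction

Let $(r,E)\in\mathcal R(\varepsilon,\delta)$ with $r\ne0$, and let $p$ attain the minimum. Fix $\xi\in(0,1/2)$ and put $u'=(1-\xi)u$. The supremum defining $\Delta(u',p)$ is attained and $\varphi_t$ is strictly increasing, so $\Delta(u',p)<\delta$. By continuity we can increase $p$ slightly so that
$$
\prod_kp_k>1-\varepsilon,\qquad\Delta(u',p)<\delta. \tag{13}
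$$

Sender $k$ draws a private bit $X_k\sim\text{Bernoulli}(p_k)$. If $X_k=0$ or $r_k=0$, it sends vacuum. Otherwise it uses the code of Lemma 2 with
$$
b_k=cu'_k/\tau_k,\qquad M_k=\big\lceil\exp\big((1-2\xi)r_k\sqrt n\log n\big)\big\rceil .
$$
The lemma applies because $\eta_kb_k=2(1-\xi)r_k$. After truncation, the entanglement consumption is at most $(1+\xi)b_k/2\le r_k/\eta_k\le E_k$.

### 5.2 Lemmas

Let $\hat N_A$ be the total photon number of the $n$ combined modes $\hat a$, and put $V=\hat N_A/(c\sqrt n)$.

**Lemma 6 (Willie's count).** Fix $t\in\mathbb R$. Uniformly over all inputs, the probability that Willie counts more than $nN_W+t\sqrt{nN_W(1+N_W)}$ photons is $\mathbf E\,Q(t-V)+o(1)$.

*Proof.* Willie's channel is a loss of transmissivity $(1-\kappa)/(1+N_W)$ followed by an amplifier of gain $1+N_W$. Given $\hat N_A=j$, a binomial number $j'$ of photons survives the loss. The count is then $j'$ plus a sum of $n+j'$ independent geometric variables of mean $N_W$.

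The conditional probability of exceeding the threshold is therefore non-decreasing in $j$. For $j=\lfloor vc\sqrt n\rfloor$, it tends to $Q(t-v)$ by the central limit theorem. Monotonicity makes the convergence uniform in $v\in[0,\infty]$. ∎

A subspace $\mathcal S\subseteq\mathbb C^n$ splits each sender's modes into those in $\mathcal S$ and those in $\mathcal S^\perp$. The channel commutes with a common unitary change of mode basis, so it acts separately on the two sets.

**Lemma 7 (Cancellation is confined to few modes).** Let the senders use independent states with polynomially bounded mean photon number. There are subspaces $\mathcal S$ of dimension $O(n^{1/4})$ with the following property. Let $\hat N_k$ count the photons of sender $k$ in $\mathcal S^\perp$, and put $U_k=\tau_k\hat N_k/(c\sqrt n)$. Then, for all fixed $0\le x<y$,
$$
\mathbf P(V\le x)\le\mathbf P\Big(\sum_kU_k\le y\Big)+o(1).
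$$

*Proof.* Let $\psi=\bigotimes_k\psi_k$ purify the inputs. Put $h_i=n^{(9+I-i)/16}$ for $0\le i\le I$. The constant $I$ is chosen so that the total photon number exceeds $h_0$ with probability $o(1)$.

We construct subspaces $\{0\}=\mathcal S_0\subseteq\dots\subseteq\mathcal S_{I+1}=\mathcal S$. Let $\hat N_k^{(i)}$ count the photons of sender $k$ in $\mathcal S_i^\perp$, and let $\Theta_i=1\{\sum_k\hat N_k^{(i)}\le h_i\}$. Given $\mathcal S_i$, define a positive matrix on $\mathcal S_i^\perp$ by
$$
(\Omega_k)_{j'j}=\langle\psi_k|\,1\{\hat N_k^{(i)}\le h_i\}\,\hat a_{k,j}^\dagger\hat a_{k,j'}|\psi_k\rangle .
$$
Its trace is at most $h_i$. Obtain $\mathcal S_{i+1}$ by adding, for every $k$, the eigenvectors of $\Omega_k$ with eigenvalue above $h_in^{-1/4}$. This adds at most $Kn^{1/4}$ dimensions. The compression $\Omega'_k$ of $\Omega_k$ to $\mathcal S_{i+1}^\perp$ has norm at most $h_in^{-1/4}$.

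The photon number of the combined modes in $\mathcal S_{i+1}^\perp$ is $\hat H+\hat C$, where
$$
\hat H=\sum_k\tau_k\hat N_k^{(i+1)},\qquad\hat C=\sum_{k\ne l}\sqrt{\tau_k\tau_l}\,\hat J_{kl},\qquad\hat J_{kl}=\sum_j\hat a_{k,j}^\dagger\hat a_{l,j},
$$
and $j$ runs over an orthonormal basis of $\mathcal S_{i+1}^\perp$. The positive operator
$$
\hat J_{kl}^\dagger\hat J_{kl}=\hat N_l^{(i+1)}+\sum_{j,j'}\hat a_{k,j}^\dagger\hat a_{k,j'}\,\hat a_{l,j'}^\dagger\hat a_{l,j}
$$
commutes with every sender's photon numbers at levels $i$ and $i+1$. Let $g$ be any function of the level-$(i+1)$ photon numbers with $|g|\le1$. Bound $|g|\Theta_i$ by the product of the individual cutoffs of senders $k$ and $l$. Independence then gives
$$
\|\hat J_{kl}\,g\,\Theta_i\psi\|^2\le h_i+\operatorname{Tr}\Omega'_k\Omega'_l\le2h_i^2n^{-1/4}.
$$
Hence $\|\hat Cg\Theta_i\psi\|\le2Kh_in^{-1/8}$.

Put $x'=xc\sqrt n$ and $\Pi=1\{\hat N_A\le x'\}$. The projector $\Pi$ commutes with every $\Theta_i$ and with $\hat H+\hat C$, and $0\le\Pi(\hat H+\hat C)\le x'\Pi$. Let $F$ be an event determined by the $\hat N_k^{(i+1)}$ on which $\hat H\ge y'>x'$. Put $\phi_s=\hat H^{-s}1_F\Theta_i\psi$ for integers $s\ge0$. From $\phi_s=(\hat H+\hat C)\phi_{s+1}-\hat C\phi_{s+1}$ we obtain
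$$
\|\Pi\phi_s\|\le x'\|\Pi\phi_{s+1}\|+2Kh_in^{-1/8}(y')^{-s-1}.
$$
Since $(x')^s\|\phi_s\|\to0$, iterating gives
$$
\|\Pi1_F\Theta_i\psi\|\le\frac{2Kh_in^{-1/8}}{y'-x'}. \tag{14}
$$

For $i<I$, take $1_F=1-\Theta_{i+1}$ and $y'=h_{i+1}\min_k\tau_k$. The right side of (14) is $O(n^{-1/16})$, so
$$
\|\Pi(1-\Theta_{i+1})\psi\|\le\|\Pi(1-\Theta_i)\psi\|+O(n^{-1/16}).
$$
By induction, $\|\Pi(1-\Theta_I)\psi\|=o(1)$.

For $i=I$, take $y'=yc\sqrt n$ and $F=\{\hat H>y'\}$. Since $h_I=n^{9/16}$, the right side of (14) is again $O(n^{-1/16})$. The decomposition
$$
\Pi\psi=\Pi(1-\Theta_I)\psi+\Pi1_F\Theta_I\psi+\Pi1_{F^c}\Theta_I\psi
$$
now gives $\|\Pi\psi\|\le\|1_{F^c}\psi\|+o(1)$, which is the claim. ∎

### 5.3 Reliability and Covertness of the Code

When all $X_k=1$, the error vanishes by Lemma 2. The total error is thus at most $1-\prod_kp_k+o(1)$, which is below $\varepsilon$ for large $n$ by (13).

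For covertness we may ignore the truncation, at a cost of $o(1)$. Given the bits $X_k$, Willie's state is an i.i.d. thermal state of mean at least $N_W$, whatever the codewords. His average state is therefore diagonal in the Fock basis. Its likelihood ratio against $\rho_{N_W}^{\otimes n}$ is a non-decreasing function of the total count, so a threshold test attains the trace distance.

For this input, $V$ converges in distribution to $\sum_ku'_kX_k$. By Lemma 6, the advantage of the test with threshold $t$ tends to $\Delta_t(u',p)$. The convergence is uniform in $t$, because the limiting distribution functions are continuous. The trace distance thus tends to $\Delta(u',p)<\delta$. Letting $\xi\to0$ slowly with $n$ proves part (a).

### 5.4 Covertness Analysis for the Converse

Let a sequence of codes attain $(r,E)\in\mathcal C(\varepsilon,\delta)$. Let $\psi=\bigotimes_k\psi_k$ purify the messages, keys, idlers and transmitted modes, and take $\mathcal S$ from Lemma 7. The variables $U_k$ are independent.

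Pass to a subsequence on which $V$ and each $U_k$ converge in distribution on $[0,\infty]$. Call the limits $\bar V$ and $\bar U_k$, with the $\bar U_k$ independent. By Lemma 7, $\bar V$ stochastically dominates $\sum_k\bar U_k$.

No test can have an advantage greater than $\delta$. Lemma 6, applied to the code and to the vacuum input, therefore gives
$$
\mathbf E\,\varphi_t\Big(\sum_k\bar U_k\Big)\le\mathbf E\,\varphi_t(\bar V)\le\delta\qquad\text{for all }t. \tag{15}
$$
Put $\omega=\mathbf P(\max_k\bar U_k=\infty)$. Since $\varphi_t(\infty)=1-Q(t)$, letting $t\to\infty$ in (15) yields
$$
\omega\le\delta<1-\varepsilon. \tag{16}
$$

### 5.5 Reliability Analysis for the Converse

We show that
$$
\mathbf P\big(\max_k\bar U_k<\infty\ \text{ and }\ \bar U_k<u_k\text{ for some }k\big)\le\varepsilon. \tag{17}
$$

Write the success probability as $\langle\psi|\Lambda|\psi\rangle$, and the probability of decoding message $k$ correctly as $\langle\psi|\Lambda^{(k)}|\psi\rangle$. Then $0\le\Lambda\le\Lambda^{(k)}\le I$. Fix $T<\infty$ and $\xi\in(0,1)$, and let
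$$
F=\{\max_lU_l<T\ \text{ and }\ U_k<(1-\xi)u_k\text{ for some }k\}.
$$
Partition $F$ into events $F_k$ according to the first such $k$. The event $F_k$ is empty if $u_k=0$. Each projector $1_{F_k}$ is a product of projectors on the individual senders. We claim that
$$
\|(\Lambda^{(k)})^{1/2}1_{F_k}\psi\|\to0. \tag{18}
$$

To see this, first truncate the $\mathcal S$-modes of sender $k$ to polynomially many photons. By Markov's inequality, this changes $\psi$ by $o(1)$. The truncated space has a dimension $d_0$ with $\log d_0=O(n^{1/4}\log n)$.

Next, give Bob the $\mathcal S$-modes of all senders. He can simulate the channel on them, so this can only help him. Include the $\mathcal S$-modes and keys of the other senders in their idlers, and normalize their states.

Condition on the key of sender $k$, and let $R$ consist of $I_k$ and its truncated $\mathcal S$-modes. For every message, the marginal on $I_k$ is at most the initial idler state $\rho_{I_k}$. The marginal on $R$ is therefore at most $\varsigma=d_0\,\rho_{I_k}\otimes I$, and $\operatorname{Tr}\varsigma=d_0^2=e^{o(a_n)}$.

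Proposition 1 now applies to the $n-O(n^{1/4})$ modes in $\mathcal S^\perp$, uniformly over key values, with $b=(1-\xi)cu_k/\tau_k$. Indeed,
$$
\liminf_n\frac{\log M_k}{a_n}\ge2r_k=\eta cu_k>\eta_kb .
$$
This proves (18). The triangle inequality then gives
$$
\sqrt{1-\varepsilon}\le\|\Lambda^{1/2}1_F\psi\|+\|1_{F^c}\psi\|\le o(1)+\sqrt{1-\mathbf P(F)}. \tag{19}
$$
So $\limsup\mathbf P(F)\le\varepsilon$. The set defining $F$ is open in $[0,\infty]^K$, so the same bound holds for the limit law. Letting $T\to\infty$ and $\xi\to0$ proves (17).

### 5.6 Throughput Analysis

**Entanglement.** Suppose that $r_k>\eta_kE_k$ for some $k$. In Section 5.5 we have $\dim R=D_kd_0$, so $\limsup\log\dim R/a_n\le2E_k$. The entanglement bound of Proposition 1 then gives (18) with the whole event $\{\max_lU_l<T\}$ in place of $F_k$. By (19), $1-\omega\le\varepsilon$, which contradicts (16).

**Sum throughput.** By (17), $\sum_k\bar U_k\ge\sum_ku_k$ with probability at least $1-\varepsilon$. Hence (15) gives $(1-\varepsilon)\varphi_t(\sum_ku_k)\le\delta$ for all $t$. This is (11), and part (c) is proved.

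**The full region.** Assume $\varepsilon+2\delta\le1$. Put
$$
p'_k=\mathbf P(\bar U_k\ge u_k\mid\bar U_k<\infty),\qquad\pi=\prod_kp'_k .
$$
The $\bar U_k$ remain independent when all are conditioned to be finite. Also $\varphi_t(\infty)\ge1/2$ for $t\ge0$. Inequalities (17) and (15) therefore give
$$
\omega+(1-\omega)\pi\ge1-\varepsilon,\qquad\frac\omega2+(1-\omega)\Delta(u,p')\le\delta. \tag{20}
$$
By (16), $\pi>0$. We distinguish two cases.

Suppose first that $\pi\ge1-\varepsilon$. Since $\delta\le1/2$, the second inequality in (20) gives $\Delta(u,p')\le\delta$. Decrease the entries of $p'$ until their product is $1-\varepsilon$. This does not increase $\Delta$.

Suppose next that $\pi<1-\varepsilon$, and put $\delta'=\delta/(1-\varepsilon)\le1/2$. By (20),
$$
\frac\omega2+(1-\omega)\Delta(u,p')\le\delta'\omega+\delta'(1-\omega)\pi,
$$
so $\Delta(u,p')\le\delta'\pi$. Increase the entries of $p'$ to a vector $p$ with product $1-\varepsilon$. As a function of one entry, $\Delta_t$ has the form $(1-p_k)\alpha+p_k\alpha'$ with $\alpha\ge0$. The ratio $\Delta_t(u,p)/\prod_kp_k$ is therefore non-increasing in each entry, and $\Delta(u,p)\le\delta'(1-\varepsilon)=\delta$.

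In both cases $(r,E)\in\mathcal R(\varepsilon,\delta)$, which proves part (b). ∎
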